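\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\PP{{\mathbb P}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}\def\XX{{\mathbb X}}
\def\A{{\mathcal A}}\def\D{{\mathcal D}}\def\cH{{\mathcal H}}\def\K{{\mathcal K}}\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}\def\T{{\mathcal T}}\def\X{{\mathcal X}}\def\Y{{\mathcal Y}}
\def\sB{{\mathsf B}}\def\sE{{\mathsf E}}\def\sR{{\mathsf R}}
\def\Hom{{\rm Hom}}\def\coh{{\rm coh}}\def\gr{{\rm gr}\,}
\def\tg{\widetilde g}\def\tT{\widetilde T}\def\trho{\widetilde\rho}

\begin{document}
\title[Faithful actions of Artin groups]{On Faithful Actions of Artin Groups Associated to Orbifold Projective Lines}
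\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Shiraishi--Takahashi--Wada attached to an orbifold projective line an Artin group, which acts by spherical twists on the $2$-Calabi--Yau completion of the octopus algebra. We prove their conjecture that this action is faithful when the orbifold Euler characteristic is non-zero. More generally, we prove faithfulness for every octopus configuration of $N$-spherical objects in every algebraic triangulated category of finite type, for all $N\ne1$. No formality is assumed. If the Euler characteristic is zero, the same holds for $N\ne1,2$, and for $N=2$ the kernel lies in an explicit central cyclic subgroup.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to find all relations among the spherical twists associated to an orbifold projective line, in every Calabi--Yau dimension other than one.

Let $A=(a_1,\dots,a_r)$ with $r\ge3$ and $a_i\ge2$, and put $\chi_A:=2+\sum_i(1/a_i-1)$. The star $T_A$ has a central vertex $1$ and arms $(i,1),\dots,(i,a_i-1)$. The diagram $\tT_A$ has one more vertex $1^*$, joined to each $(i,1)$ by an edge and to $1$ by a double dotted edge. Shiraishi--Takahashi--Wada \cite{STW} define a group $G(\tT_A)$ with generators $\tg_v$, $v\in\tT_A$, and the following relations:
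\begin{itemize}
\item two generators commute if their vertices are not joined, and satisfy the braid relation if their vertices are joined by an ordinary edge;
\item $\tg_{(i,1)}$ commutes with $\trho_1\tg_{(i,1)}\trho_1$ and with $\trho_{(j,1)}$ for $j\neq i$, where $\trho_1:=\tg_1\tg_{1^*}$ and $\trho_{(j,1)}:=\tg_{(j,1)}\trho_1\tg_{(j,1)}\trho_1^{-1}$.
\end{itemize}
It is called an affine, elliptic or cuspidal Artin group according as $\chi_A$ is positive, zero or negative. They identify it with the fundamental group of a regular orbit space. They also consider the octopus algebra, which is derived equivalent to the orbifold projective line $\PP^1_{A,\Lambda}$. Its simple modules $S_v$ generate a triangulated category $\check\D_{A,\Lambda}$ of modules over the $2$-Calabi--Yau completion. Their final theorem says that $\tg_v\mapsto T_{S_v}$ maps $G(\tT_A)$ onto the group ${\rm Br}(\check\D_{A,\Lambda})$ generated by the twists.

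\begin{conj}[{\cite[Conjecture 1.2 and the end of Section 6]{STW}}]\label{conj}
If $\chi_A\ne0$, then $G(\tT_A)\to{\rm Br}(\check\D_{A,\Lambda})$ is an isomorphism.
\end{conj}

We prove this, and show that it depends neither on the ambient category nor on the dimension. An \emph{octopus configuration} is a family of spherical objects whose morphisms in one direction compose as those of the simple modules do (Definition \ref{def:conf}). This is a condition on cohomology only.

\begin{thm}\label{main}
Let $N\ne1$ be an integer, and let $(S_v)_{v\in\tT_A}$ be an octopus configuration of $N$-spherical objects in an algebraic triangulated category $\T$ of finite type. Then $\tg_v\mapsto T_{S_v}$ defines a homomorphism $G(\tT_A)\to{\rm Auteq}(\T)$.
\begin{enumerate}
\item[(i)] If $\chi_A\neq0$ or $N\ne2$, it is injective. In fact, only the identity fixes the isomorphism classes of all the $S_v$.
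\item[(ii)] If $\chi_A=0$ and $N=2$, its kernel is contained in the infinite cyclic central subgroup generated by the translation $\rho^\delta$ along the null root $\delta$ of $T_A$. Equality holds for $\T=\check\D_{A,\Lambda}$.
\end{enumerate}
In particular, Conjecture \ref{conj} is true.
\end{thm}

The statement is false for $N=1$ (Remark \ref{rem:one}). We do not treat the conjectures of \cite{STW} on spaces of stability conditions.

Let us recall earlier work. Faithfulness for arbitrary configurations was proved by Seidel--Thomas \cite{ST} in type $A$, by Brav--Thomas \cite{BT} in types $ADE$ for $N=2$, and by Nordskova--Volkov \cite{NV} in types $ADE$ for $N\neq1$; see also Qiu--Woolf \cite{QW}. Theorem \ref{main} is the counterpart of these results for $\tT_A$. Ishii--Ueda--Uehara \cite{IUU} proved faithfulness in affine type $A$ for $N=2$. Rota \cite{Ro} studied stability conditions in the case $\chi_A=0$. Fan--Lee--Li \cite{FLL} announce contractibility of distinguished components of stability spaces of K3 categories. They assume a non-degenerate Euler form, which $\check\D_{A,\Lambda}$ does not have.

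Our method owes most to the proof of the $K(\pi,1)$ conjecture by OpenAI \cite{OAI}. From it we take the harmonic heights on spherical cosets, the use of a frame, and the filtration by earlier links. Convex combinations of subobjects and an obstruction like Lemma \ref{lem:nomin} also appear there. In our situation the local groups are affine Artin groups, which have no Garside element, and we handle them by a confluence argument.

The paper is organized as follows. In Section 2 we realize $\check\D_{A,\Lambda}$ on a surface. Section 3 studies the top cohomology of an object along one parabolic coset. Section 4 determines the stabilizer of the category of coherent sheaves in $G(\tT_A)$. In Section 5 we degenerate an arbitrary configuration to the one on the surface, and show that the two have the same relations up to shifts.

\section{Notations and terminologies}
We work over an algebraically closed field $k$ of characteristic zero. Algebraic triangulated categories are $k$-linear and have a fixed enhancement. Finite type means that $\Hom^\bullet(X,X')$ is always finite dimensional.

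\subsection{Octopus configurations}
An object $S$ is \emph{$N$-spherical} if $\Hom^\bullet(S,S)\cong k[x]/(x^2)$ with $\deg x=N$, and the pairing $\Hom^\bullet(X,S)\otimes\Hom^\bullet(S,X)\to\Hom^\bullet(S,S)/k\,{\rm id}$ is perfect for all $X$. The twist $T_SX$ is the cone of $\RR\Hom(S,X)\otimes S\to X$. It is an autoequivalence, unchanged when $S$ is shifted, and $T_{S'}T_ST_{S'}^{-1}\cong T_{T_{S'}S}$; see \cite{ST,NV}.

\begin{defn}\label{def:conf}
A family $(S_v)_{v\in\tT_A}$ of $N$-spherical objects is an \emph{octopus configuration} if $\Hom^\bullet(S_v,S_{v'})=0$ whenever $v\ne v'$ are not joined,
\begin{equation}\label{eq:conf}
\begin{gathered}
\Hom^\bullet(S_{1^*},S_{(i,1)})\cong\Hom^\bullet(S_{(i,1)},S_1)\cong\Hom^\bullet(S_{(i,j+1)},S_{(i,j)})\cong k[-1],\\
\Hom^\bullet(S_{1^*},S_1)\cong k^2[-2],
\end{gathered}
\end{equation}
and the compositions through the $S_{(i,1)}$ span $r$ distinct lines in $k^2$.
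\end{defn}

These lines determine a tuple $\Lambda=(\infty,0,1,\lambda_4,\dots,\lambda_r)$. Put
\[
P_{1^*}:=S_{1^*}[-1],\qquad P_{(i,j)}:=S_{(i,j)}[1-j],\qquad P_1:=S_1[1].
\]
Between the $P_v$, the morphisms \eqref{eq:conf} have degree zero. Together with the identities they span an algebra $\sE$, which depends only on $(A,\Lambda)$.

\subsection{Artin groups}
Let $I$ be the set of vertices of $T_A$, and $Q=\bigoplus_{v\in I}\ZZ\alpha_v$ the root lattice with Cartan form $(\ ,\ )$. Let $G$ be generated by the Artin group of $T_A$, with generators $g_v$, and a copy $\rho^Q$ of $Q$, subject to
\begin{equation}\label{eq:rel}
g_v\rho^\lambda=\rho^\lambda g_v\ \text{ if }(\lambda,\alpha_v)=0,\qquad
g_v\rho^\lambda g_v=\rho^{\lambda+\alpha_v}\ \text{ if }(\lambda,\alpha_v)=-1.
\end{equation}
It is enough to impose \eqref{eq:rel} for simple roots $\lambda$. Indeed, we then have $\rho^{\alpha_{v'}}g_v\rho^{-\alpha_{v'}}=g_v^{-1}\rho^{\alpha_v}$ for each neighbour $v'$ of $v$. So $g_v$ commutes with $\rho^{\alpha_{v'}-\alpha_{v''}}$ and $\rho^{2\alpha_{v'}+\alpha_v}$ for neighbours $v',v''$, and the general case follows. Hence by \cite[Section 5]{STW} we may identify $G(\tT_A)=G$, with $\tg_v=g_v$ and $\trho_v=\rho^{\alpha_v}$.

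A set of vertices is \emph{spherical} if its Weyl group is finite. For an element $w$ of a Weyl group, $g_w$ denotes its positive lift. For spherical $J\subset I$, let $\hat J$ be obtained by adding an affine vertex to each component, and let $B_{\hat J}$ be the Artin group of $\hat J$. By van der Lek \cite[Chapter III]{vdL} (see also \cite[Section 3]{IS}), $B_{\hat J}$ is generated by the Artin group of $J$ and $\rho^{Q_J}$ subject to \eqref{eq:rel}, where $Q_J=\bigoplus_{j\in J}\ZZ\alpha_j$. The affine generator of a component with highest root $\theta$ is $g_0=\rho^\theta g_{s_\theta}^{-1}$.

This gives a homomorphism $B_{\hat J}\to G$, whose image is normalized by $\rho^Q$. Thus every element of $G_J:=\langle \rho^Q,\ g_j\ (j\in J)\rangle$ has the form $a\rho^\lambda$ with $a\in B_{\hat J}$.

\subsection{A surface associated to an octopus}
\begin{prop}\label{prop:surface}
There are a smooth quasi-projective surface $Y$ with $\omega_Y\cong\cO_Y$, a union $C=\bigcup_{v\in I}C_v$ of $(-2)$-curves with dual graph $T_A$, and an equivalence $\check\D_{A,\Lambda}\simeq\D:=\D^b_C(Y)$ which sends $S_v$ to $\cO_{C_v}(-1)$ for $v\in I$ and $S_{1^*}$ to $\cO_{C_1}$.
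\end{prop}
\begin{proof}
Let $\XX=\PP^1_{A,\Lambda}$, with coordinates $X_i$ of degree $\vec x_i$, and put $\vec c=a_i\vec x_i$ and $U_{i,j}=\cO(j\vec x_i)/\cO((j-1)\vec x_i)$. To the vertices $1^*$, $(i,1)$, $(i,j)$ with $j\ge2$, and $1$ attach
\[
\cO[1],\qquad \cO(\vec x_i),\qquad U_{i,j},\qquad \cO(\vec c)[-1].
\]
These exceptional objects generate $\D^b(\XX)$. The only morphisms between distinct ones are those in \eqref{eq:conf}, and the $r$ lines are spanned by the $X_i^{a_i}$. The simple modules of the octopus have the same description. After shifting, both families give tilting objects with endomorphism algebra $\sE$, so a derived equivalence matches them.

Let $\Y$ be the total space of $\omega_\XX$. For a tilting object $P$ on $\XX$, the $2$-Calabi--Yau completion \cite{Kel} of ${\rm End}(P)$ is $\bigoplus_{n\geq0}\RR\Hom(P,P\otimes\omega_\XX^{-n})$. This is the endomorphism algebra of the pull-back of $P$ to $\Y$. Hence $\check\D_{A,\Lambda}\simeq\D^b_\XX(\Y)$, compatibly with push-forward along the zero section. The twist $T_{\cO_\XX}$ sends our objects to $\cO$, $U_{i,1}$, $U_{i,j}$, $\cO(-\vec c)$.

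Let $Y$ be the minimal resolution of the coarse space of $\Y$, and $C_1$ the strict transform of the zero section. The universal cluster gives the McKay equivalence $\D^b(Y)\simeq\D^b(\Y)$ \cite{BKR,CT}. It sends the sheaves $\cO(-1)$ on the exceptional curves to the skyscrapers with non-trivial characters, which are the $U_{i,j}$ with $1\le j<a_i$. The family of clusters over $C_1$ is $\XX\to\PP^1$, so $\cO_{C_1}(e)$ goes to $\cO(e\vec c)$.
\end{proof}

From now on $S_v\in\D$ denotes these sheaves, and $\alpha_v$ is identified with $C_v$. By \cite[Lemma 4.15]{IU}, $T_{\cO_{C_v}(e-1)}T_{\cO_{C_v}(e)}\cong-\otimes\cO_Y(C_v)$. It follows that $G$ acts on $\D^b(Y)$ by $g_v=T_{S_v}$ and $\rho^\lambda=-\otimes\cO_Y(\lambda)$, and that $\tg_{1^*}$ acts as $T_{S_{1^*}}$.

Fix an effective divisor $Z$ which meets every $C_v$ and contains none of them. Put $\D^+:=\D^b_{C\cup Z}(Y)$, and let $\coh$ be its standard heart. For $F\in\D^+$ and $F'\in\D$ we have $\Hom^l(F,F')\cong\Hom^{2-l}(F',F)^*$, and $\chi(F,F')=\chi(F',F)$ is minus the intersection number of the fundamental $1$-cycles. An object $F$ is \emph{rigid} if $\Hom^1(F,F)=0$.

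\begin{lem}[Mukai's lemma, cf.\ \cite{BB,IU}]\label{lem:mukai}
Let $F\in\D$ be rigid. If $F'\to F\to F''$ is a triangle in $\D$ with $\Hom(F',F'')=0$, then $F'$ and $F''$ are rigid. The non-zero cohomology sheaves of $F$ are pure of dimension one.
\end{lem}
\begin{proof}
As $\Hom^2(F'',F')=0$, any $\xi\colon F''\to F''[1]$ lifts to $F[1]$. So $\xi$ vanishes on $F$, and it is zero because $\Hom(F',F'')=0$. The case of $F'$ is dual. Apply this to truncations and to maximal zero-dimensional subsheaves. A non-zero zero-dimensional sheaf $U$ has $\chi(U,U)=0$, so it is not rigid.
\end{proof}

\subsection{Perverse coherent sheaves}\label{sub:perv}
For spherical $J\subset I$, let $\pi$ be the contraction of $C_J=\bigcup_{j\in J}C_j$. The sheaves with $R^1\pi_*=0$ form a torsion class in $\coh$. Let $\cH_J$ be the heart generated by them and by the shifts $F[1]$ of the corresponding torsion-free sheaves $F$. By Van den Bergh \cite[Section 3]{VdB}, $\cH_J$ is noetherian, and its objects supported on $C_J$ have finite length. The simple ones are the $S_j$, $j\in J$, and one object $S_0=\cO_\theta(\theta)[1]$ for each component of $J$. They are spherical, with Ext-graph $\hat J$. For $K\subset\hat J$, let $\cL_K$ be the Serre subcategory generated by the $S_i$, $i\in K$.

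The generator $g_0$ acts as $T_{S_0}$. To see this, write $\theta=\alpha_{j_1}+\dots+\alpha_{j_m}$ so that all partial sums are roots, and put $b=g_{j_m}\cdots g_{j_2}$. Then \eqref{eq:rel} gives $g_0=b\rho^{\alpha_{j_1}}g_{j_1}^{-1}b^{-1}$, which is the twist along $b\,\cO_{C_{j_1}}(-2)$. If $\beta$ is effective and $(\beta,\alpha_j)=-1$, then $\Hom^\bullet(S_j,\cO_\beta(\beta))=\Hom^\bullet(S_j,\cO_Y(\beta))=k[-1]$, so $g_j\cO_\beta(\beta)=\cO_{\beta+\alpha_j}(\beta+\alpha_j)$. Hence
\begin{equation}\label{eq:S0}
S_0=b\,\cO_{C_{j_1}}(-2)[1].
\end{equation}

\section{Descent in parabolic cosets}
In this section, we fix a spherical $J\subset I$, put $\cH=\cH_J$, and treat two cases together:
\begin{description}
\item[(fin)] $K\subset\hat J$ is spherical, $K^\circ:=K$ and $\A:=\cH$;
\item[(aff)] $K=\hat J$, $K^\circ:=J$ and $\A:=\coh$.
\end{description}
Put $\cL=\cL_K$ and $B_K=\langle g_i\mid i\in K\rangle\subset B_{\hat J}$. The lattice $K_0(\cL)$ is the root lattice of $K$, with $\alpha_i=[S_i]$, and $g_i$ acts on it as $s_i$. Its radical is spanned by classes of points, which pair trivially with $\D^+$. The Euclidean space $V=\RR^{K^\circ}$ is the quotient of $\RR^K$ by the radical, so $W_K$ acts on $V$. For $u\in V$ put $\phi_u=\chi(-,u)$.

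\subsection{Tilts}
The \emph{tilt} of $\cH$ at a torsion class $\X$ is the heart generated by $\X[-1]$ and $\X^\perp=\{F\in\cH\mid\Hom(\X,F)=0\}$. For a linear form $\phi$ on $K_0(\cL)$, let $\X_\phi\subset\cL$ consist of the objects all of whose non-zero quotients have $\phi<0$, and let $\cH(\phi)$ be the tilt at $\X_\phi$. The next lemma is familiar for preprojective algebras, cf.\ \cite{BKT}.

\begin{lem}\label{lem:tilt}
\begin{enumerate}
\item[(i)] $g_i\cH$ is the tilt of $\cH$ at ${\rm add}\,S_i$.
\item[(ii)] If $\phi(S_i)<0$, then $\cH(\phi)=g_i\cH(\phi\circ s_i)$.
\item[(iii)] For $w\in W_K$, the heart $g_w\cH$ is the tilt at a torsion class $\X_w\subset\cL$, and $S_i\in\X_w$ if and only if $s_iw<w$.
\item[(iv)] $\cH(\phi_{wu})=g_w\A$ for $w\in W_{K^\circ}$ and strictly dominant $u\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $S=S_i$.

(i) For $F\in\cH$, the map $\Hom(S,F)\otimes S\to F$ is injective. So $T_SF$ has cohomology only in degrees $0$ and $1$, and $H^1\in{\rm add}\,S$. Moreover $\Hom(S,T_SF)=\Hom(S[1],F)=0$. Thus $g_i\cH$ lies in the tilt, and nested bounded hearts coincide.

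(ii) The right-hand side is the tilt of $\cH'=g_i\cH$ at the class $\X'\subset g_i\cL$ defined by $\phi$. Its objects have no quotient $S[-1]$, so $\X'\subset\cL\cap S^\perp$. Let $t\in\cL\cap S^\perp$. An $\cH$-quotient of $t$ becomes an $\cH'$-quotient after we divide it by its largest subobject in ${\rm add}\,S$. An $\cH'$-quotient of $t$ lies in $\cH$, where it is an extension of an object of ${\rm add}\,S$ by the image of $t$. Since $\phi(S)<0$, this gives $\X'=\X_\phi\cap S^\perp$. Hence $S$ and $\X'$ generate $\X_\phi$ under extensions, and the two aisles agree.

(iii) Apply (ii) repeatedly to $\phi={\rm length}\circ w^{-1}$.

(iv) By (ii) we may take $w=1$, and (fin) is then clear. In (aff), $\phi_u$ is negative on non-zero objects of $\cH\cap\coh[1]$ and non-negative on $\cL\cap\coh$. So $\X_{\phi_u}=\cH\cap\coh[1]$.
\end{proof}

By (iii), for $w\in W_{K'}$ with $K'\subset \hat J$ we have a torsion pair
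\begin{equation}\label{eq:pair}
(\cH\cap g_w^{-1}\cH,\ \cH\cap g_w^{-1}\cH[-1])\quad\text{in }\cH,\qquad \cH\cap g_w^{-1}\cH[-1]\subset\cL_{K'}.
\end{equation}

\subsection{Test objects}
Let $E$ be either $\cO_Z$ or $E^J:=\bigoplus_{w\in W_J}g_w\cO_Z$.

\begin{lem}\label{lem:test}
\begin{enumerate}
\item[(i)] $E^J$ lies in $\cH$ and has no non-zero subobject in $\cL_{\hat J}$. For all $i\in\hat J$, we have $\Hom(E^J,S_i)\ne0$ and $\chi(E^J,S_i)=0$.
\item[(ii)] No non-zero morphism $E\to E[l]$ with $l\le0$ factors through an object of $\D$.
\item[(iii)] If $F\in\D$ is spherical and $\Hom^{\le l}(E,F)=0$, then $F$ has no cohomology sheaves in degrees less than $l$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $\cO_Z\in\cH$ and $\Hom(\cO_Z,\cL_J)=0$, so $g_w\cO_Z\in\cH$ by \eqref{eq:pair}. An object of $g_w^{-1}\cL_{\hat J}$ is supported on $C$ and lies in degrees $\le0$, so it has no non-zero map to $\cO_Z$. Further, $S_j$ is a quotient of $g_j\cO_Z$, and $S_0$ is a quotient of $\cO_Z$. Finally $\sum_ww^{-1}u=0$ for $u\in Q_J$.

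(ii) The object $E$ lies in a heart, so we may take $l=0$. Such an endomorphism vanishes generically along $Z$. For $\cO_Z$ it is therefore zero. For $E^J$ its image lies in $\cL_{\hat J}$, and is zero by (i).

(iii) Let $U$ be the lowest cohomology sheaf of $F$, in degree $l_0$. By Lemma \ref{lem:mukai}, $\chi(\cO_Z,U)<0$. So $0\ne\Hom^1(\cO_Z,U)\subset\Hom^{l_0+1}(E,F)$.
\end{proof}

\begin{lem}\label{lem:escape}
Let $F=\gamma E$ with $\gamma\in G$, and take cohomology with respect to $\cH$ or $\coh$. Suppose that $H^{>n}(F)=0$, and that $M\in\D$ is a non-zero direct summand of $H^n(F)$. Then some $U=H^l(F)$ satisfies $\Hom^{\le1}(M,U)=0$ and $\chi(M,U)>0$.
\end{lem}
\begin{proof}
Take the least $l$ such that $U=H^l(F)$ has $\Hom^\bullet(M,U)\ne0$. Then $l\le n$. Suppose that $0\neq\xi\in\Hom^e(M,U)$ with $e\le1$. If $l=n$ we may take $e=0$, so that $d:=l+e-n\le0$ in all cases. The composition
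\[
F\to M[-n]\xrightarrow{\ \xi\ }U[e-n]\to(\tau^{\ge l}F)[d]
\]
is non-zero, because $\Hom((\tau^{<n}F)[1],U[e-n])$ and $\Hom(F,(\tau^{>l}F)[d-1])$ vanish for degree reasons. Since $\Hom^\bullet(M,\tau^{<l}F)=0$, the map from $M[-n]$ lifts to $F[d]$. This contradicts Lemma \ref{lem:test} (ii). Thus $\Hom^\bullet(M,U)$ is concentrated in degree two.
\end{proof}

\subsection{Moves}
Fix $g\in G$ and $n\in\ZZ$. For $a\in B_{\hat J}$ put $E_a=(ga)^{-1}E$ and $M_a=H^n_\cH(E_a)$. Call $a$ \emph{admissible} if $H_\cH^{>n}(E_a)=0$. In that case, by Lemma \ref{lem:tilt} (i), $ag_i$ is admissible, and $ag_i^{-1}$ is admissible if and only if $\Hom(M_a,S_i)=0$. When the latter holds and $i\in K$, we call $a\to ag_i^{-1}$ a \emph{move}. An admissible element with no move is \emph{terminal}.

Let $\Omega$ be the graph whose vertices are the admissible elements of a fixed coset of $B_K$, and whose edges are the moves. In (fin) it is connected if non-empty, since two elements of a spherical Artin group have a common multiple by positive words.

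For $a\in\Omega$ define a convex function on $V$ by
\[
h_a(u):=\max\{\chi(M_a/t,u)\mid t\subset M_a,\ t\in\cL\}.
\]
Only finitely many classes $[t]$ occur, as $\cH$ is noetherian. The maximum is attained when $t$ is the $\X_{\phi_u}$-torsion part, and then $M_a/t$ is the $n$-th cohomology of $E_a$ for $\cH(\phi_u)$. By Lemma \ref{lem:tilt} (iv) and continuity, for $w\in W_{K^\circ}$ and dominant $u$,
\begin{equation}\label{eq:apart}
H^{>n}_\A(E_{ag_w})=0,\qquad h_a(wu)=\chi(H^n_\A(E_{ag_w}),u).
\end{equation}
Call $a$ \emph{unstable} if $h_a$ takes a negative value.

\begin{lem}\label{lem:half}
Let $a\to a'=ag_i^{-1}$ be a move. Then $h_a(u)=h_{a'}(s_iu)$ on the half-space $(u,\alpha_i)\ge0$. If $a$ is unstable, then $h_a$ takes a negative value on this half-space, so $a'$ is unstable.
\end{lem}
\begin{proof}
If $(u,\alpha_i)>0$, then $\cH(\phi_{s_iu})=g_i\cH(\phi_u)$. Since $E_{a'}=g_iE_a$, the first claim follows. Now let $(u,\alpha_i)<0$, and choose $c>0$ so that $u'=u+c\alpha_i$ is orthogonal to $\alpha_i$. The maximum $h_a(u')$ is attained at some $t$ with $\Hom(S_i,M_a/t)=0$. Also $\Hom(M_a/t,S_i)=0$, so $\chi(M_a/t,S_i)\le0$. Hence $h_a(u')\le\chi(M_a/t,u)\le h_a(u)$.
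\end{proof}

In (aff), let $R$ be the part of the cycle of $M_a$ not contained in $C_J$. It is effective and independent of $a$. We shall use the condition
\begin{equation}\label{eq:star}
R\text{ meets every connected component of }C_J.\tag{$*$}
\end{equation}

\begin{lem}\label{lem:infinite}
An infinite sequence of moves exists only in {\rm(aff)}. It then has a term $a$ with $h_a(u)\le0$ for some $u\ne0$, and the inequality is strict under \eqref{eq:star}. If the sequence spells a reduced word, one can take its first term.
\end{lem}
\begin{proof}
Let the sequence be $a_0\to a_1\to\cdots$, so that $a_0=a_lb_l$ for a positive word $b_l$.

\emph{Step 1}, following \cite{BT}. Shifting letters to the left by braid moves, write $b_l=g_{w_1}\cdots g_{w_d}$, where $w_e\ne1$ and every left descent of $w_{e+1}$ is a right descent of $w_e$. We claim that $d$ is bounded independently of $l$.

If $i$ is a right descent of $w$, then $g_wS_i=g_{ws_i}S_i[-1]$ lies in $\cH[-1]$. Suppose that the top $\cH$-cohomology of $F$ has degree $e$ and has such an $S_i$ as a quotient. Then the top cohomology of $g_wF$ has degree $e+1$ and lies in $\X_w$. So it has a quotient $S_{i'}$ with $i'$ a left descent of $w$. By induction there is a non-zero map $b_lS_i\to S_{i'}[-d]$, hence a non-zero map $ga_0S_i\to ga_lS_{i'}[-d]$. Since $a_l$ is admissible, Lemma \ref{lem:test} (iii) puts the target in degrees $\ge d-n-1$. There are finitely many possible sources, so $d$ is bounded.

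\emph{Step 2.} To a word $i_1i_2\cdots$ attach the roots $s_{i_1}\cdots s_{i_{e-1}}\alpha_{i_e}$, and take their images in the finite root system $\Phi\subset V$. For each pair $\pm\beta\in\Phi$ count the sign changes among the terms equal to $\pm\beta$, and let $\nu$ be the total. A braid move reverses two or three consecutive, pairwise non-proportional terms, so it preserves $\nu$.

A non-reduced word has two opposite roots, so $\nu>0$. A reduced word has $\nu=0$, because a sum of two positive roots which are both made negative by one element of $W_K$ cannot lie in the radical. Hence $\nu(b_l)\le d|\Phi|$, and the number of disjoint non-reduced subwords of $b_l$ is bounded. So a tail of the sequence is reduced. This excludes (fin).

\emph{Step 3.} We may now assume that $a_l=ag_{x_l}^{-1}$ with distinct $x_l\in W_K$. The integral forms $\beta_l={\rm length}\circ x_l$ are distinct and agree on the radical. So along a subsequence $-\beta_l/|\beta_l|$ tends to $\phi_{wu}$, with $w\in W_J$ and $u\ne0$ dominant.

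Let $j\in J$ satisfy $(u,\alpha_j)>0$, and put $U=g_w\cO_{C_j}(e)$ with $e\ge0$. By \eqref{eq:pair}, $U$ lies in $\cH\cap g_w\coh$, which is a torsion-free class of $\cH$. If $0\neq U'\subset U$ in $\cH$, then $g_w^{-1}U'$ is a sheaf on $C_J$ with a non-zero map to $\cO_{C_j}(e)$. Hence $\phi_{wu}(U')>0$. So some $\beta_l$ is negative on all such $U'$. Since $\beta_l\ge0$ on $\cL\cap g_{x_l}^{-1}\cH$, we get $U\in g_{x_l}^{-1}\cH[-1]$ from \eqref{eq:pair}. As $a_l$ is admissible, $\Hom(E_a,U[-n])=0$.

Thus the top cohomology sheaf $H^n_{\coh}(E_{ag_w})$ has no non-zero map to $\cO_{C_j}(e)$ for any $e\ge0$. Its support therefore does not contain $C_j$. By \eqref{eq:apart}, $h_a(wu)=-R\cdot u$. The coefficients of $u$ are non-negative, and positive on a whole component of $J$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:newman}
Suppose that $\Omega$ is connected, and that \eqref{eq:star} holds in {\rm(aff)}. Then the subgraph of unstable elements is connected or empty. If some terminal element is not unstable, it is the only terminal element.
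\end{prop}
\begin{proof}
Collapse each component of the unstable subgraph to a point. By Lemma \ref{lem:half} no move leaves such a point. By Lemma \ref{lem:infinite} the resulting directed graph has no infinite path.

Suppose that $a$ is not unstable and admits moves for $i\ne j$. By \eqref{eq:pair}, $ag_w^{-1}$ is admissible for all $w\in W_{\{i,j\}}$. By the last assertion of Lemma \ref{lem:infinite}, this group is finite. So both moves can be continued to $ag_{w_0}^{-1}$, where $w_0$ is its longest element. Newman's lemma \cite{New} says that a connected, terminating and locally confluent directed graph has exactly one sink. This gives both assertions.
\end{proof}

\section{Harmonic heights}
In this section, we prove the following two statements.

\begin{prop}\label{prop:affine}
Let $J\subset I$ be spherical.
\begin{enumerate}
\item[(i)] Suppose that $n\ge0$ and that the cohomology of $g^{-1}E$ in degrees $>n$ is supported on $C_J$. Then in {\rm(aff)} the graph $\Omega$ is non-empty and connected.
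\item[(ii)] An element of $B_{\hat J}$ which preserves $\coh$ lies in $\rho^{Q_J}$.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm:stab}
The stabilizer of $\coh\cap\D$ in $G$ is $\rho^Q$.
\end{thm}

We run one argument in two situations. Each has a group $\Gamma$, an index set, subgroups $\Gamma_K$ for spherical subsets $K$ of the index set, and a heart $\A$.
\begin{description}
\item[(I)] $\Gamma=B_{\hat J}$, the index set is $\hat J$, $\Gamma_K=B_K$ and $\A=\cH_J$. We fix $E$ and $g$.
\item[(II)] $\Gamma=G$, the index set is $I$, $\Gamma_K=G_K$ and $\A=\coh$. We take $E=\cO_Z$ and $g=1$.
\end{description}
A coset of $\Gamma_K$ is governed by (fin) in (I), and by (aff) with $J=K$ in (II). Proposition \ref{prop:affine} will be deduced from (I) alone, so we use it freely in (II).

Let $\cP$ be the poset of pairs $p=(K_p,\gamma\Gamma_{K_p})$, ordered by inclusion in both entries. It is connected. Elements with $K_p=\emptyset$ are called \emph{chambers}. Put $E_\gamma=(g\gamma)^{-1}E$. Let $\cP_n$ consist of those $p$ whose coset contains some $\gamma$ with $H_\A^{>n}(E_\gamma)=0$. Then $\cP=\bigcup_n\cP_n$.

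We define a height on $\cP_n$, following \cite{OAI}. In (I) we assume that $n\geq1$ and that the cohomology of $g^{-1}E$ in degrees $\ge n$ is supported on $C_J$. In (II) we assume $n\ge0$. Let $m_i(\gamma)$ be the multiplicity in $H^n_\A(E_\gamma)$ of $S_i$ in (I), and of $C_i$ in (II). For $i\notin K_p$ it is constant on the coset $p$. Put $\epsilon_i=Z\cdot C_i$ if $n=0$, and $\epsilon_i=0$ otherwise. Let $m(p)=\sum m_i(p)\alpha_i$ have the above coordinates outside $K_p$, and satisfy
\[
d_i(p):=(m(p),\alpha_i)-\epsilon_i=0\qquad(i\in K_p).
\]
Inverses of spherical Cartan matrices are non-negative. So the $m_i(p)$ are non-negative rational numbers with bounded denominators.

Fix positive real numbers $c_i$, linearly independent over $\QQ$, and put $\ell(p)=\sum c_im_i(p)$. Only finitely many values of $\ell$ lie below a given bound. Define $u_p\in\RR^{K_p}$ by $(u_p,\alpha_i)=c_i$ for $i\in K_p$. Its coordinates $u_{p,i}$ are positive, and for $q\le p$ we have
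\begin{equation}\label{eq:diff}
\ell(q)-\ell(p)=(m(q)-m(p),u_p)=\sum_{i\in K_p\setminus K_q}d_i(q)\,u_{p,i}.
\end{equation}
We build $\cP_n$ in the lexicographic order of $(\ell(p),-|K_p|)$. Distinct comparable elements have different values. The element $p$ is attached along the join of
\[
L^-(p)=\{q<p\mid\ell(q)<\ell(p)\}\quad\text{and}\quad L^+(p)=\{q>p\mid\ell(q)\le\ell(p)\},
\]
taken inside $\cP_n$. We use the following fact. If $f$ is affine on each simplex of a complex, then each of $\{f<0\}$ and $\{f\geq0\}$ deformation retracts to the full subcomplex on the vertices it contains.

\begin{lem}\label{lem:upper}
If some $d_i(p)>0$, then $L^+(p)$ is contractible. If $n=0$, then $L^+(p)$ is contractible or empty.
\end{lem}
\begin{proof}
The elements $q>p$ form the barycentric subdivision of the complex with simplices $K_q\setminus K_p$. Place the barycentres using the weights $u_{q,i}$. By \eqref{eq:diff}, $L^+(p)$ is homotopy equivalent to the full subcomplex on $K'\setminus K_p$, where $K'=\{i\mid d_i(p)\ge0\}$.

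Let $K''$ be a component of $K'$ and $x\geq 0$ the restriction of $m(p)$ to it. Then $(x,\alpha_i)\ge d_i(p)+\epsilon_i\ge0$ on $K''$. If one of these numbers is positive, then $K''$ is spherical by \cite[Theorem 4.3]{Kac}. So the subcomplex is a cone with apex $i$ if $d_i(p)>0$, and it is a simplex or empty if $n=0$.
\end{proof}

Let $\Sigma_p$ be the space of pairs $(c,u)$, where $c\le p$ is a chamber in $\cP_n$ and $u\in V=\RR^{K_p}$ is dominant. We identify $(c,u)$ with $(c',u)$ if $c$ and $c'$ lie in the same coset of type $\{i\in K_p\mid(u,\alpha_i)=0\}$. The function
\[
h(c,u):=(m(c)-m(p),u)=\chi(H^n_\A(E_\gamma),u)\qquad(\gamma\in c)
\]
is well defined on $\Sigma_p$. For $q<p$, the vector $u_p-u_q$ is dominant, and its pairing with $\alpha_i$, $i\in K_p$, vanishes exactly for $i\in K_q$. Placing $q$ there identifies $\Sigma_p$ with the cone over $\{q\in\cP_n\mid q<p\}$. By \eqref{eq:diff}, the value of $h$ at $q$ is $\ell(q)-\ell(p)$. Hence $L^-(p)\simeq\{h<0\}$.

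For an admissible $a$ in the coset $p$, \eqref{eq:apart} gives a continuous map
\[
\iota_a\colon V\to\Sigma_p,\qquad wu\mapsto(ag_w,u)\quad(u\text{ dominant}),\qquad h\circ\iota_a=h_a.
\]

\begin{lem}\label{lem:lower}
$L^-(p)$ is connected or empty.
\end{lem}
\begin{proof}
In (II) we first reduce to \eqref{eq:star}. Write $K_p=J_+\sqcup J_0$, where $J_0$ is the union of the components not met by $R$. The $J_0$-part of $u$ contributes a non-negative amount to $h$, so we may contract it to zero inside $\{h<0\}$. Suppose that $\gamma$ and $\gamma a_+a_0$ represent chambers of $\cP_n$, where $a_+\in B_{\hat J_+}$ and $a_0\in B_{\hat J_0}$. Then so does $\gamma a_+$, as one checks on $Y\setminus C_{J_+}$ and on $Y\setminus C_{J_0}$. So the remaining part of $\{h<0\}$ is the image of the corresponding set for $(J_+,\gamma G_{J_+})$, for one fixed $\gamma$. We may thus assume \eqref{eq:star}.

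The images of the $\iota_a$ cover $\Sigma_p$. This is clear in (I). In (II), Serre vanishing shows that a representative of a chamber of $\cP_n$ becomes admissible after multiplication by a suitable element of $\rho^{Q_{K_p}}$.

For a move $a\to a'=ag_i^{-1}$ we have $\iota_a(u)=\iota_{a'}(s_iu)$ whenever $(u,\alpha_i)\ge0$. It is enough to check this for generic $u$. In (I) it follows from $g_{s_iw}=g_ig_w$ for $s_iw>w$. In (II) the two chambers define the same heart by Lemma \ref{lem:tilt} (ii) and (iv), so they coincide by Proposition \ref{prop:affine} (ii).

Thus $\{h<0\}$ is the union of the images of the convex sets $\{h_a<0\}$. By Lemma \ref{lem:half}, the images for adjacent unstable elements meet. The graph $\Omega$ is connected, in (II) by Proposition \ref{prop:affine} (i). So Proposition \ref{prop:newman} completes the proof.
\end{proof}

\begin{lem}\label{lem:nomin}
If $n\ge1$, $m(p)\ne0$ and $d_i(p)\le0$ for all $i$, then $L^-(p)\neq\emptyset$.
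\end{lem}
\begin{proof}
Suppose that $L^-(p)=\emptyset$. Replace $p$ by a minimal $q\le p$ of the same height, which does not change $m(p)$. Then $h>0$ away from the apex of $\Sigma_p$. By Lemma \ref{lem:infinite} there is a terminal $a$. The object $M=M_a$ is non-zero, lies in $\D$, and has every simple object of $\cL$ as a quotient.

Take $U\in\cH$ as in Lemma \ref{lem:escape}. Since $\Hom(M,U)=0$, we have $\Hom(\cL,U)=0$. So for all $t\subset M$ in $\cL$ we get $\Hom^{\le1}(M/t,U)=0$, and hence $\chi(M/t,U)\ge0$. For $t=0$ the inequality is strict.

As $h_a>0$ on $V\setminus\{0\}$, some convex combination of the classes $[M/t]$, with all coefficients positive, is orthogonal to $V$. It agrees with $m(p)$ outside $K_p$, so it equals $m(p)$; in (II) we mean here the fundamental cycles. Therefore $\chi(m(p),U)>0$.

In (I), the inequalities $d_i(p)\le0$ on affine diagrams force $m(p)$ into the radical, so $\chi(m(p),U)=0$. In (II), the cycle of $U$ is $\sum n_vC_v+Z'$, where $n_v\ge0$ for $v\notin K_p$, and $Z'$ is effective with no component in $C$. So $\chi(m(p),U)=\sum n_vd_v(p)-m(p)\cdot Z'\le0$. Both cases are contradictions.
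\end{proof}

\begin{lem}\label{lem:step}
For $n\ge1$, the map $\pi_0(\cP_{n-1})\to\pi_0(\cP_n)$ is bijective.
\end{lem}
\begin{proof}
By the last three lemmas, every $p$ with $m(p)\ne0$ is attached along a non-empty connected complex. Clearly $m=0$ on $\cP_{n-1}$. It remains to show that $m(p)=0$ implies $p\in\cP_{n-1}$.

In (I), take an admissible $a$ in $p$. Then $M_a\in\cL_{K_p}=\X_{w_0}$, so $H_\A^{\geq n}(E_{ag_{w_0}})=0$. In (II), take $\gamma$ in $p$ with $H^{>n}(E_\gamma)=0$. The sheaf $H^n(E_\gamma)$ is supported on $C_{K_p}$ and finitely many other points of $C$. A summand supported at a point has $\chi=0$ against all of $\D^+$, so it is excluded by Lemma \ref{lem:escape}. Now apply Proposition \ref{prop:affine} (i) with $n-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:affine}]
(i) In (I), Lemma \ref{lem:step} applies in all degrees greater than $n$. So $\cP_n$ is non-empty and connected. The admissible elements in each spherical coset form a connected graph, and the assertion follows.

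(ii) Such an element $a$ preserves the effective cycles on $C_J$, so its image in $W_J$ is trivial. After multiplying by an element of $\rho^{Q_J}$, we may assume that it acts trivially on $K_0(\cL_{\hat J})$. Then it fixes each $\cO_{C_j}(e)$, which is the only spherical sheaf in its class. So it commutes with the functors $g_j$, and it fixes $S_0$ by \eqref{eq:S0}.

Take $E=E^J$, $g=1$ and $n=0$, so that \eqref{eq:star} holds. By Lemma \ref{lem:test} (i), the identity is terminal and $h_1=0$. Since $\Hom^\bullet(E_a,S_i)\cong\Hom^\bullet(E,S_i)$ for all $i\in\hat J$, the element $a$ is also admissible and terminal. By (i) and Proposition \ref{prop:newman}, $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
In (II), $\cP_0$ is connected by Lemma \ref{lem:step}. By Lemmas \ref{lem:upper} and \ref{lem:lower}, each of its elements is attached along a connected or empty complex. Components thus never merge, and exactly one element is attached along the empty complex.

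Let $\gamma$ preserve $\coh\cap\D$. It permutes the skyscraper sheaves on $C$ and fixes the others. So $\Hom^{<0}(E_\gamma,\cO_y)=0$ for all $y$, and $\Hom(E_\gamma,\cO_y)=0$ for almost all $y\in C$. Thus the chamber $\gamma\rho^Q$ lies in $\cP_0$, with $m=0$ and all $d_i<0$. By \eqref{eq:diff} it is attached along the empty complex. The same holds for $\rho^Q$, so $\gamma\in\rho^Q$.
\end{proof}

\section{Autoequivalence groups}
In this section, we compare an arbitrary octopus configuration in $\T$, where $N\neq1$, with the configuration in $\D$ that has the same $(A,\Lambda)$.

\subsection{Degeneration to the trivial extension}
We degenerate along the directed subalgebra, as in Seidel \cite{Sei2}. Let $\sB$ be a minimal, strictly unital $A_\infty$-model of $\RR{\rm End}_\T(\bigoplus P_v)$. Let $\sR=\sE\oplus\sE^*$ be the trivial extension of $\sE$ by its dual bimodule. Give $\sE$ \emph{weight} $0$ and $\sE^*$ weight $1$.

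\begin{lem}\label{lem:alg}
As a graded algebra, $\sB\cong\sR$ with $\sE^*$ in degree $N$. The higher products strictly lower the weight. They vanish if $N\le0$, and can be taken to vanish if $\T=\D$.
\end{lem}
\begin{proof}
Choose trivializations of the lines $\Hom^\bullet(P_v,P_v)/k\,{\rm id}$, and let ${\rm tr}\colon\sB/\sE\to k$ be their sum. The pairings ${\rm tr}(bx)$ and ${\rm tr}(xb)$ between $\sB/\sE$ and $\sE$ are perfect. So they differ by an automorphism of $\sE$ which fixes the vertices. It preserves $r\ge3$ distinct lines in $\Hom(P_{1^*},P_1)$, hence is scalar there. It is therefore conjugation by a linear combination of the vertices, and becomes trivial after we rescale the trivializations. Thus $\sB/\sE\cong\sE^*[-N]$ as a bimodule. For $N\ne0$ the grading gives $\sB\cong\sR$.

For $N=0$, regard $\sE$-bimodules as objects of $\D^b(\XX\times\XX)$, so that $\sE=\Delta_*\cO$ and $\sE^*=\Delta_*\omega[1]$. The extension splits, since ${\rm Ext}^1(\sE^*,\sE)=H^0(\XX,\omega^{-1})=0$ for $r\geq3$. The product on $\sE^*$ gives a morphism $\Delta_*\omega^2[2]\to\Delta_*\cO\oplus\Delta_*\omega[1]$, so it is zero.

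A product of elements of $\sE$ lies in $\sE$, because $\sE$ is directed. So no product raises the weight. A component of $\mu^d$ which lowers the weight by $j\ge0$ has $d=2+jN$, by comparison of degrees. This proves the second claim and the case $N\le0$. For $\D$, the weight comes from the tensor grading of the Calabi--Yau completion, and a minimal model can be chosen to respect it.
\end{proof}

Let $\K$ be the homotopy category of bounded complexes of finitely generated weight-graded projective $\sR$-modules. It does not depend on $N$. Totalization with $N=2$ is an exact functor $\K\to\D$, $F\mapsto\overline F$. The space $\Hom^\bullet_\D(\overline F,\overline{F'})$ is the sum of the spaces of morphisms in $\K$ from $F$ to all shifts of $F'$ in degree and weight.

Twisted complexes over $\sB$ \cite[Section 3]{Sei} represent objects of $\T$. Call a twisted complex $X$ \emph{filtered} if its multiplicity spaces carry a weight grading for which the differential has weight $\le0$. The part of weight zero is the totalization of an object $\gr X\in\K$. We call $X$ a \emph{lift} of $\gr X$, and write $\overline X$ for $\overline{\gr X}$. Cones of closed morphisms of weight $\le0$ and the twists $T_{P_v}^{\pm1}$ preserve filtered complexes and commute with ${\rm gr}$. So a word $\gamma$ in the $\tg_v^{\pm1}$ gives filtered complexes $\gamma P_v$, which represent the objects $\gamma P_v$ of $\T$, $\K$ and $\D$ at once. In particular, every $\cO_{C_v}(e)$ has the form $\overline L$ with $L$ filtered.

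For filtered $X$ and $X'$, the weight filtration is finite and gives a spectral sequence
\begin{equation}\label{eq:ss}
\Hom^\bullet_\D(\overline X,\overline{X'})\Longrightarrow\Hom^\bullet_\T(X,X').
\end{equation}
A class of weight $w$ and degree $l$ in $\D$ has degree $l+(N-2)w$ in $\T$. Thus the $j$-th differential lowers the weight by $j\geq1$, and raises the degree in $\D$ by $1+j(N-2)$. We note two consequences.
\begin{enumerate}
\item[(a)] If $N\ge2$ and $\Hom^{>0}_\D(\overline X,\overline{X'})=0$, then every morphism $\gr X\to\gr X'$ lifts to a closed morphism of weight $\le0$.
\item[(b)] Any two lifts of $\gamma P_v\in\K$ are isomorphic in $\T$. Indeed, only the weights $0$ and $1$ occur in \eqref{eq:ss}, so the isomorphism lifts. Its cone vanishes in $\K$, hence in $\T$ by \eqref{eq:ss}.
\end{enumerate}

\subsection{Lifts of rigid objects}
Higher products could a priori make distinct objects of $\D$ isomorphic in $\T$. The next lemma is what rules this out.

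\begin{lem}\label{lem:lift}
Let $N\ge2$, and let $F\in\K$ be such that $\overline F$ is non-zero and rigid. Then $F$ has a lift $X$ which is non-zero in $\T$. More precisely, let $U$ be the lowest cohomology sheaf of $\overline F$, in degree $l$, and let $C_v\subset{\rm supp}\,U$. Let $\cO_{C_v}(e)^{m}$ be the summand of highest degree of the bundle $\mathcal Hom(\cO_{C_v},U)$. Choose filtered $L,L'$ with $\overline L=\cO_{C_v}(e)[-l]$ and $\overline{L'}=\cO_{C_v}(e-1)[-l]$. Then there is a triangle $X'\to X\to X''$ of filtered complexes such that:
\begin{enumerate}
\item[(i)] $X'$ is a sum of $m$ shifts of $L$, and $\overline{X''}$ is rigid;
\item[(ii)] $X''$ is non-zero in $\T$ if $\overline{X''}\ne0$;
\item[(iii)] $\Hom^\bullet_\T(L',X')$ has dimension $2m$ and injects into $\Hom^\bullet_\T(L',X)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:mukai}, $U$ is pure, so $\mathcal Hom(\cO_{C_v},U)$ is a non-zero bundle on $C_v$. We use induction on the sum of the multiplicities of all cohomology sheaves of $\overline F$.

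A weight-homogeneous basis of $\Hom(\overline L,\overline F)$ gives a sum $X'$ of $m$ shifts of $L$, and a triangle $\gr X'\to F\to F''$ in $\K$ whose first map totalizes to the evaluation map. The lowest cohomology of $\overline{X'}$ injects into $U$. Since $\overline L$ is rigid, we get $\Hom^{\le0}(\overline{X'},\overline{F''})=0$. By Lemma \ref{lem:mukai}, $\overline{F''}$ is rigid. By induction $F''$ has a lift $X''$ satisfying (ii). Serre duality gives $\Hom^{>0}(\overline{X''}[-1],\overline{X'})=0$. So by (a) the connecting map lifts to $X''[-1]\to X'$. Its cone $X$ is a lift of $F$.

For the pair $(L',X')$, the first page of \eqref{eq:ss} has dimension $2m$ and lies in degree $0$ in $\D$. Every differential raises this degree, so the sequence degenerates. For $(L',X)$ the first page lies in degrees $\ge0$, so its part of degree $0$ receives no differential. The map between the first pages is injective, hence so is the map between the limits. This proves (iii), and in particular $X\neq0$.
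\end{proof}

\begin{prop}\label{prop:compare}
Let $\gamma$ be a word and $v,v'\in\tT_A$. If $\gamma P_v$ is isomorphic to a shift of $P_{v'}$ in one of $\K$, $\D$, $\T$, then it is so in all three. In $\K$ we allow shifts of both degree and weight.
\end{prop}
\begin{proof}
By (b), the assertion in $\K$ implies the other two. Suppose that the higher products vanish. Then the morphism spaces between these objects are weight-graded. Decompose an isomorphism and its inverse by weight. Some product of two components is a non-zero multiple of the identity, which gives an isomorphism in $\K$. This deals with $\D$, and with $\T$ if $N\le0$.

It remains to pass from $\T$ to $\D$ when $N\ge2$. Put $S=S_{v'}\in\D$, a line bundle on one of the curves. By \eqref{eq:ss}, $\Hom^\bullet_\D(S,\gamma P_v)\ne0$. As $T_SS=S[-1]$, the lowest degree of $T_S^{-s}\gamma P_v$ tends to $-\infty$ as $s\to\infty$. This object is an extension of $\gamma P_v$ by an iterated extension of shifts of $S$. So for large $s$ its lowest cohomology sheaf is a sum of copies of $S$. We may replace $\gamma$ by $\tg_{v'}^{-s}\gamma$ without changing the question.

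Apply Lemma \ref{lem:lift} to $F=\gamma P_v$, with $L$ a shift of $P_{v'}$. By (b) and the hypothesis, $X$ is isomorphic in $\T$ to a shift of $L$. So (iii) gives $m=1$. The map $X'\to X$ is then a homogeneous element of $\Hom^\bullet_\T(L,L)=k[x]/(x^2)$, and it is not nilpotent by (iii). Hence it is invertible, and $X''=0$ in $\T$. By (ii), $\overline{X''}=0$. So $\overline F$ is a shift of $S$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Each defining relation of $G(\tT_A)$ has the form $\gamma\tg_v\gamma^{-1}=\tg_{v'}$, where $\gamma$ is a generator, $\tg_v\tg_{v'}$, $\trho_1\tg_{(i,1)}\trho_1$ or $\trho_{(j,1)}$. In each case $\gamma S_v$ is a shift of $S_{v'}$ in $\D$; see \cite{ST} and \cite[Section 6]{STW}. By Proposition \ref{prop:compare} the same holds in $\T$. So the twists satisfy the relations.

Suppose that $\gamma\in G$ fixes every $S_v\in\T$. By Proposition \ref{prop:compare}, $\gamma S_v\cong S_v[n_v]$ in $\D$. By \eqref{eq:conf}, all $n_v$ are equal to one integer $n$. The functor $\gamma$ on $\D$ commutes with all the twists, so $\gamma[-n]$ fixes every $\cO_{C_v}(e)$. It permutes the skyscraper sheaves on $C_v$, which are the cones of the non-zero maps $\cO_{C_v}(-1)\to\cO_{C_v}$. These sheaves together generate $\coh\cap\D$ under extensions, so $\gamma[-n]$ preserves this heart.

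All derived fibres of $\gamma^{-1}\cO_Y$ are then one-dimensional. As $Y$ is connected, they all lie in the same degree. Comparing points on and off $C$ gives $n=0$. By Theorem \ref{thm:stab}, $\gamma=\rho^\lambda$. Since $\gamma$ fixes each $\cO_{C_v}(-1)$, the vector $\lambda$ lies in the radical of $Q$. This radical is zero if $\chi_A\ne0$, and is $\ZZ\delta$ if $\chi_A=0$.

Assume that $\chi_A=0$ and $0\ne\lambda\in\ZZ\delta$. By \eqref{eq:rel}, $\rho^\lambda$ is central. There is a homomorphism $G\to\ZZ$ with $\tg_v\mapsto1$ and $\rho^{\alpha_v}\mapsto2$, and it does not vanish on $\rho^\lambda$. In particular $\rho^\delta$ has infinite order. Each twist has determinant $-q$ on $K_0(\K)$, which is free over $\ZZ[q^{\pm1}]$ on the $[P_v]$. So $\rho^\lambda$ does not fix all $P_v\in\K$. It fixes them in $\D$, so by Proposition \ref{prop:compare} it shifts some $P_v\in\K$ by a weight $w\neq0$ without changing its degree in $\D$. By (b), it shifts $P_v\in\T$ by $\pm(N-2)w$, which is non-zero for $N\neq2$. This proves (i) and the inclusion in (ii).

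Finally, for $\chi_A=0$ the bundle $\omega_\XX^{a}$ is trivial, where $a={\rm lcm}(a_1,\dots,a_r)$. This gives a function on $Y$ whose divisor is supported on $C$ and has multiplicity $a$ along $C_1$. That divisor lies in the radical, and $a$ is the central coefficient of $\delta$. So it equals $\delta$. Thus $\cO_Y(\delta)\cong\cO_Y$, and $\rho^\delta$ acts trivially on $\check\D_{A,\Lambda}$. \qed

\begin{rem}\label{rem:one}
Let $p_1,p_2,p_3$ be distinct $2$-torsion points of an elliptic curve. The objects $\cO[1]$, $\cO(p_i)$ and $\cO(2p_1)[-1]$ form an octopus configuration with $A=(2,2,2)$ and $N=1$. We have $T_\cO\cO(p_i)=\cO_{p_i}$, and the twist along $\cO_{p_i}$ is $-\otimes\cO(p_i)$. So $\tg_{(1,1)}^2\tg_{(2,1)}^{-2}$ acts trivially (cf.\ \cite{ST}). This element is non-trivial in $G$, since it shifts $S_{(1,1)}\in\D$. Thus the hypothesis $N\ne1$ cannot be dropped.
\end{rem}

\begin{rem}
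By Keating \cite{Kea}, the derived directed Fukaya category of the cusp singularity $x^{a_1}+y^{a_2}+z^{a_3}+xyz$ is $\D^b(\XX)$. Mutations and shifts act transitively on its full exceptional collections \cite{Mel}. So some distinguished basis of vanishing cycles is an octopus configuration in the Fukaya category of the Milnor fibre. Dehn twists act there as spherical twists \cite{Sei}. By Theorem \ref{main}, every relation among these Dehn twists in the compactly supported symplectic mapping class group already holds in the cuspidal Artin group.
\end{rem}

\end{document}
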